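\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}

\title{A trace formula for hyperdeterminants with applications in computational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

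\begin{abstract}
We express the leading part of the traces of a hyperdeterminant of boundary format as a weighted count of closed walks, in analogy with a formula of Shao, Qi and Hu for the determinant of a tensor. As applications, we prove that the hyperdeterminant of order three is VNP-hard over every field and that its magnitude is \#P-hard to compute, as conjectured by Hillar and Lim. The second result holds for $n\times n\times n$ integer tensors under deterministic reductions, even if an error factor $2^{n^c}$ is allowed. For $n\times n\times n$ tensors, and for all other formats with large sides, we prove VNP-hardness in the sense of approximative complexity.
\end{abstract}

\section{Introduction}

Let $\A=(a_{ijk})$, with $0\le i\le l$, $0\le j\le m$ and $0\le k\le n$, be a complex tensor of format $(l+1)\times(m+1)\times(n+1)$. It is called \emph{degenerate} if there are nonzero vectors $x,y,z$ at which all partial derivatives of the form $\sum a_{ijk}x_iy_jz_k$ vanish. When each of $l,m,n$ is at most the sum of the other two, the degenerate tensors form an irreducible hypersurface [5, Chapter 14]. Its equation, normalized up to sign to have coprime integer coefficients, is the \emph{hyperdeterminant} $\Det\A$. This polynomial is homogeneous in the entries of each slice. After permuting the three directions, we assume throughout that
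\begin{equation}\label{format}
1\le l,n\le m\le l+n .
\end{equation}
The format is \emph{cubical} if $l=m=n$, and it is a \emph{boundary format} if $m=l+n$. The \emph{unit tensor} $\I$ of a boundary format has the entry $1$ when $j=i+k$, and $0$ elsewhere.

Write $\mathsf L(f)$ for the least size of an arithmetic circuit computing a polynomial $f$. Over $\mathbb C$, the \emph{approximative complexity} $\underline{\mathsf L}(f)$ is the least $S$ such that $f$ is a limit of polynomials $f'$ with $\mathsf L(f')\le S$; see [4]. The Hamiltonian cycle polynomial is
\[
\HC_N(\xi)=\sum_{\sigma\in S_N,\ \sigma(1)=1}\xi^\sigma,\qquad
\xi^\sigma=\xi_{\sigma(1)\sigma(2)}\xi_{\sigma(2)\sigma(3)}\cdots\xi_{\sigma(N)\sigma(1)} .
\]
It is VNP-complete over every field [3, 16], and its evaluation at $0/1$ matrices is \#P-complete [17]. We call a family of polynomials \emph{VNP-hard} if circuits for it yield circuits for $\HC_N$ that are only polynomially larger. Polynomial size circuits for such a family would give $\mathrm{VP}=\mathrm{VNP}$.

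Hillar and Lim [6, Conjecture 13.1] conjectured that $\Det$ is hard in several senses: its vanishing is NP-hard to decide, its value is hard to approximate, its magnitude is \#P-hard to evaluate, it is VNP-hard as a polynomial, and all this persists in cubical format. The hardness theorems for a ``hyperdeterminant'' recalled in [6] concern Cayley's combinatorial hyperdeterminant, which is a different polynomial. For $\Det$, Joux and Narayanan [7] constructed circuits of superpolynomial size in boundary format. Narayanan [12] proved that vanishing is NP-hard under randomized reductions for tensors of order at least four, and recorded VNP-hardness as a long-standing conjecture. Majumdar [10] studied degeneracy over the reals. To our knowledge, neither \#P-hardness nor VNP-hardness was known in any format.

Our approach comes from the spectral theory of tensors. Morozov and Shakirov [11] expanded the logarithm of the resultant around a diagonal system, and called the coefficients traces. Shao, Qi and Hu [14] rewrote these traces as weighted counts of closed walks, and obtained results on hypergraph spectra by deciding which walks have nonzero weight. We carry this idea over to $\Det$, and construct tensors for which the shortest walks of nonzero weight correspond to Hamiltonian cycles. The following standard fact [15] turns such a statement about coefficients into a statement about circuits.

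\begin{lemma}\label{trunc}
Let $d\ge1$. The coefficients of $\tau^0,\dots,\tau^d$ in a polynomial $f(\tau,\xi)$ are computed by a circuit of size $O(d^2\,\mathsf L(f))$. Given these coefficients for two power series in $\tau$, those of their product need $O(d^2)$ further operations. The same holds for their quotient if the constant term of the divisor is a nonzero scalar.
\end{lemma}

\begin{proof}
Replace each gate by the first $d+1$ coefficients of its value, and compute modulo $\tau^{d+1}$.
\end{proof}

In \S2 we find the leading term of $\Det$ under a degeneration, in every format, and deduce the trace formula. In \S3 we prove that $\Det$ is VNP-hard over every field, already in boundary format. In \S4 we prove VNP-hardness for approximative complexity in all formats with large sides. In \S5 we prove that approximating $|\Det|$ is \#P-hard in these formats, including the cubical one. We do not obtain VNP-hardness for exact circuits in cubical format, and we do not treat the vanishing problem; see Remark 5.1.

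\section{A graph theoretical formula for the traces of a hyperdeterminant}

In this section we first write the leading term of $\Det$ as a product of ordinary determinants (Theorem \ref{product}). We then expand these determinants into closed walks (Theorem \ref{trace}).

We regard $\A$ as an array of column vectors $\A_p=(a_{ij0},\dots,a_{ijn})^T$, called \emph{fibers}, indexed by the points $p=(i,j)$ of the grid $\{0,\dots,l\}\times\{0,\dots,m\}$. The grid is ordered componentwise, and the \emph{height} of $p$ is $h(p)=j-i$.

\begin{definition}
A \emph{full chain} is a chain $C=(p_0<p_1<\dots<p_n)$ of $n+1$ points of the grid.

(1) $\A_C$ is the square matrix with columns $\A_{p_0},\dots,\A_{p_n}$.

(2) $C$ is \emph{admissible} if $h(p_0)=0$, $h(p_n)=m-l$, and $|h(p_k)-h(p_{k-1})|\le1$ for $1\le k\le n$.

(3) For admissible $C$, let $\mu(C)=2^r$, where $r$ is the number of indices $k$ with $h(p_k)=h(p_{k-1})$. For other full chains, let $\mu(C)=0$.
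\end{definition}

Let $\A(\eps)$ be the tensor with fibers $\eps^{h(p)^2}\A_p$. For a nonzero polynomial $F$ in the indeterminates $a_{ijk}$, let $\ini(F)$ be the coefficient of the lowest power of $\eps$ in $F(\A(\eps))$. Clearly $\ini(FG)=\ini(F)\ini(G)$. We shall use the identity
\begin{equation}\label{monge}
h(i,j')^2+h(i',j)^2-h(i,j)^2-h(i',j')^2=2(i'-i)(j'-j).
\end{equation}

For nonempty index sets $I,J,K$ in the three directions, let $D_{IJK}$ be the hyperdeterminant of the subtensor on $I\times J\times K$. It is the ordinary determinant for a square matrix, and it is taken to be $1$ if the format has no hyperdeterminant. Put
\begin{equation}\label{principal}
E_{IJK}=\prod D_{I'J'K'},
\end{equation}
the product being over all nonempty $I'\subseteq I$, $J'\subseteq J$, $K'\subseteq K$.

\begin{lemma}\label{gkz}
We have $\ini(E_{IJK})=\pm\prod_P M_{P,K}$. Here $P$ runs over the maximal chains of $I\times J$, and $M_{P,K}$ is the product of all square minors of the matrix $(a_{ijk})$ with rows $k\in K$ and columns $(i,j)\in P$.
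\end{lemma}

\begin{proof}
We use two results of Gelfand, Kapranov and Zelevinsky on the principal determinant of a configuration of lattice points [5, Chapter 10, Theorems 1.2, 1.4 and 1.12].

(a) If the associated toric variety is smooth, the principal determinant is, up to sign, the product of the discriminants of all faces.

(b) Lift the points by given weights, and consider the subdivision induced by the lower faces. If each maximal cell generates the affine lattice of the configuration, then the part of lowest weight of the principal determinant is, up to sign, the product of the principal determinants of the maximal cells.

By (a), $\pm E_{IJK}$ is the principal determinant of the product of simplices $\Delta_I\times\Delta_J\times\Delta_K$. By \eqref{monge}, no cell of the subdivision of $\Delta_I\times\Delta_J$ induced by the weights $h(p)^2$ contains two incomparable points. This subdivision is therefore the staircase triangulation, whose simplices are the maximal chains $P$ and are unimodular. The weights do not depend on $k$, so the maximal cells in $\Delta_I\times\Delta_J\times\Delta_K$ are the sets $P\times K$. Each is a product of two simplices and generates the lattice. By (a) its principal determinant is $\pm M_{P,K}$, and (b) gives the result.
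\end{proof}

For a chain $C$, let $N_{IJ}(C)$ be the number of maximal chains of $I\times J$ that contain $C$.

\begin{lemma}\label{count}
For every full chain $C$,
\[
\sum_{I,J}(-1)^{(l+1-|I|)+(m+1-|J|)}N_{IJ}(C)=\mu(C).
\]
\end{lemma}

\begin{proof}
Only sets $I,J$ containing the coordinates of the points of $C$ contribute. Call the remaining indices optional. The points of $C$ cut a maximal chain into $n+2$ pieces, which can be chosen independently, and each optional index belongs to exactly one piece.

A piece with $\alpha$ steps in the first direction and $\beta$ in the second can be chosen in $\binom{\alpha+\beta}{\alpha}$ ways. This number is the constant term of $(1+w)^\alpha(1+w^{-1})^\beta$. An optional index adds one step if it is included, and a sign $-1$ if it is omitted. It thus contributes the factor $(1+w)-1=w$ in the first direction, or $w^{-1}$ in the second. So the sum is a product of $n+2$ constant terms.

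The piece before $p_0$ gives the constant term of $w^{-h(p_0)}$, and the piece after $p_n$ gives that of $w^{h(p_n)-(m-l)}$. If $p_k-p_{k-1}=(\alpha,\beta)$, the piece between these two points gives the constant term of
\[
(1+w)(1+w^{-1})w^{\alpha-\beta}\ \ (\alpha,\beta\ge1),\qquad
(1+w)w^{\alpha-1}\ \ (\beta=0),\qquad
(1+w^{-1})w^{1-\beta}\ \ (\alpha=0).
\]
In each case this is $2$, $1$ or $0$ according as $|\alpha-\beta|$ is $0$, $1$ or larger. The product is $\mu(C)$.
\end{proof}

\begin{theorem}\label{product}
For each format \eqref{format} there are an integer $\kappa$, a sign and a polynomial $Q$ with integer coefficients such that
\begin{equation}\label{lead}
\Det\A(\eps)=\pm\eps^{\kappa}\Bigl(\prod_C(\det\A_C)^{\mu(C)}+\eps\,Q(\eps,\A)\Bigr),
\end{equation}
where $C$ runs over the full chains.
\end{theorem}

\begin{proof}
M\"obius inversion of \eqref{principal} gives
\[
\Det=\prod_{I,J,K}E_{IJK}^{\,\epsilon(I,J,K)},\qquad \epsilon(I,J,K)=(-1)^{(l+1-|I|)+(m+1-|J|)+(n+1-|K|)}.
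\]
By Lemma \ref{gkz}, $\pm\ini(\Det)$ is a product of integer powers of minors whose columns form a chain. The minor with chain $C$ and row set $K'$ has the exponent
\[
\sum_{I,J}\ \sum_{K\supseteq K'}\epsilon(I,J,K)\,N_{IJ}(C).
\]
The inner sum vanishes unless $K'=\{0,\dots,n\}$. In that case $C$ is a full chain, and the exponent is $\mu(C)$ by Lemma \ref{count}.
\end{proof}

In boundary format $\Det$ is the Chow form of a Segre variety, and \eqref{lead} is then an instance of the degeneration of Chow forms found in [8]. The alternating product over faces used above appears in [5, Chapter 11].

\begin{example}
In format $2\times2\times2$ the only admissible chain is $((0,0),(1,1))$, and \eqref{lead} gives the leading term $(a_{000}a_{111}-a_{001}a_{110})^2$. In format $3\times3\times3$ there is one admissible chain with $\mu=4$, and there are eight with $\mu=1$. This gives the known degree $3\cdot12=36$.
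\end{example}

For the rest of this section let $m=l+n$. We shall see that $\Det\I=\pm1$. For a tensor $\T=(t_{ijk})$, let $\Tr_d(\T)$ be the sum of the $d$-th powers of the roots of $\Det(\lambda\I-\T)$, so that
\begin{equation}\label{exp}
\frac{\Det(\I-\tau\T)}{\Det\I}=\exp\Bigl(-\sum_{d\ge1}\Tr_d(\T)\frac{\tau^d}{d}\Bigr).
\end{equation}

\begin{definition}
(1) $\mathcal G(v,s)$ is the set of integer sequences $g=(g_0,\dots,g_v)$ with $0\le g_0\le\dots\le g_v\le s$.

(2) For $g\in\mathcal G(n,l)$, $T_g$ is the matrix whose column $k$ is the fiber of $\T$ at $(g_k,k+g_k)$.

(3) A \emph{labelled closed walk} $W$ of length $d$ is a sequence $(k_1,\gamma_1),\dots,(k_d,\gamma_d)$ of vertices $0\le k_r\le n$ with labels $0\le\gamma_r\le l$. Its weight is $\pi_W(\T)=\prod_r t_{\gamma_r,\,k_r+\gamma_r,\,k_{r+1}}$, where $k_{d+1}=k_1$.

(4) $\nu(W)$ is the number of $g\in\mathcal G(n,l)$ with $g_{k_r}=\gamma_r$ for all $r$. It does not depend on $\T$.

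(5) $\T^\eps$ is the tensor with entries $\eps^{(j-i)^2-k^2}t_{ijk}$.
\end{definition}

\begin{theorem}\label{trace}
In boundary format, $\Det\I=\pm1$. The expression $\Det(\I-\T^\eps)$ is a polynomial in $\eps$ and the $t_{ijk}$ with integer coefficients, and
\begin{equation}\label{boundary}
\Det(\I-\T^\eps)\big|_{\eps=0}=\Det\I\cdot\prod_{g\in\mathcal G(n,l)}\det(I-T_g).
\end{equation}
Consequently $\Tr_d(\T^\eps)$ is a polynomial in $\eps$, and
\begin{equation}\label{walks}
\Tr_d(\T^\eps)\big|_{\eps=0}=\sum_W\nu(W)\,\pi_W(\T),
\end{equation}
where $W$ runs over the labelled closed walks of length $d$.
\end{theorem}

\begin{proof}
An admissible chain climbs from height $0$ to height $m-l=n$ in $n$ steps. Its points are therefore $(g_k,k+g_k)$ for some $g\in\mathcal G(n,l)$, and $\mu(C)=1$. For $\A=\I-\T$ we get $\A_C=I-T_g$.

Dividing the $k$-th slice of $\A(\eps)$ by $\eps^{k^2}$, for every $k$, produces $\I-\T^\eps$, since the nonzero entries of $\I$ have $j-i=k$. This multiplies $\Det$ by a power of $\eps$. Hence
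\[
\Det(\I-\T^\eps)=\pm\eps^{\kappa'}\Bigl(\prod_g\det(I-T_g)+\eps\,Q(\eps,\I-\T)\Bigr)
\]
for some integer $\kappa'$. At $\T=0$ the left side does not depend on $\eps$. So $\kappa'=0$, the sign equals $\Det\I$, and \eqref{boundary} holds.

Now replace $\T$ by $\tau\T$ and take logarithms. By \eqref{exp}, the left side of \eqref{walks} equals $\sum_g\operatorname{tr}(T_g^d)$. Here $\operatorname{tr}(T_g^d)$ is the sum of $\pi_W(\T)$ over the walks $W$ whose labels agree with $g$. Exchanging the two sums gives \eqref{walks}.
\end{proof}

\section{An application to the VNP-hardness of the hyperdeterminant}

In \eqref{walks}, a walk counts only if its labels are a nondecreasing function of its vertices. In this section we use that restriction to exclude repeated vertices from a closed walk in another digraph.

\begin{definition}\label{digraph}
Let $N\ge2$, $v\ge2N^2+1$ and $s\ge N$. For $1\le i,j\le N$ put
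\[
\alpha_{ij}=2(j-1)N+2i-1,\qquad \beta_{ij}=\alpha_{ij}+1 .
\]
The digraph $H$ has the vertices $0,\dots,v$ and the following weighted arcs:
\begin{itemize}
\item $0\to\alpha_{11}$, $v\to0$ and all $\alpha_{ij}\to\beta_{ij}$, each of weight $1$;
\item $\beta_{ij}\to\alpha_{i+1,j'}$ of weight $\xi_{jj'}$, for $i<N$ and all $j,j'$;
\item $\beta_{Nj}\to v$ of weight $\xi_{j1}$, for all $j$.
\end{itemize}
Its vertices have the labels $\gamma(0)=0$, $\gamma(\alpha_{ij})=j-1$, $\gamma(\beta_{ij})=j$, and $\gamma(k)=N$ for $k>2N^2$. Let $Y$ be the matrix whose entry in row $k'$ and column $k$ is the weight of the arc $k\to k'$, or $0$ if there is none. For $g\in\mathcal G(v,s)$, let $Y_g$ be obtained from $Y$ by replacing column $k$ with zero whenever $g_k\ne\gamma(k)$.
\end{definition}

Every cycle of $H$ passes through $0$ and has length $d_0=2N+2$. The cycles are
\[
W_\sigma:\quad 0\to\alpha_{1\sigma(1)}\to\beta_{1\sigma(1)}\to\dots\to\alpha_{N\sigma(N)}\to\beta_{N\sigma(N)}\to v\to0,
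\]
where $\sigma$ is any map from $\{1,\dots,N\}$ to itself with $\sigma(1)=1$. The weight of $W_\sigma$ is $\xi^\sigma$.

\begin{lemma}\label{gadget}
If $\sigma$ is not a permutation, no $g\in\mathcal G(v,s)$ agrees with $\gamma$ on the vertices of $W_\sigma$. If $\sigma$ is a permutation, exactly one sequence $g^\sigma$ does. The sequences $g^\sigma$ are distinct and start with $0$. Moreover,
\begin{equation}\label{dets}
\det(I-\tau Y_g)=\begin{cases}1-\tau^{d_0}\xi^\sigma&\text{if }g=g^\sigma,\\ 1&\text{for all other }g.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sigma(i)=\sigma(i')=j$ with $i<i'$. Then $W_\sigma$ contains the vertices $\beta_{ij}<\alpha_{i'j}$, whose labels are $j$ and $j-1$. No nondecreasing sequence takes these values.

Let $\sigma$ be a permutation. The conditions say that $g_0=0$, that $g_v=N$, and that for each $j$ the sequence rises from $j-1$ to $j$ between the consecutive positions $\alpha_{ij}$ and $\beta_{ij}$, where $i=\sigma^{-1}(j)$. These positions increase with $j$. So there is exactly one such nondecreasing sequence, and the positions of its rises determine $\sigma$.

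Finally, any two cycles of $H$ meet. Hence $\det(I-\tau Y_g)$ is $1$ minus $\tau^{d_0}$ times the total weight of the cycles on which $g$ agrees with $\gamma$. This is \eqref{dets}.
\end{proof}

\begin{theorem}\label{vnp}
Let $m=l+n$, $N\ge2$, $l\ge N$ and $n\ge2N^2+1$. Over every field,
\[
\mathsf L(\HC_N)\le m^{O(1)}\,\mathsf L(\Det).
\]
In particular, the hyperdeterminants of the formats $(n+1)\times(2n+1)\times(n+1)$ form a VNP-hard family over every field.
\end{theorem}

\begin{proof}
Take $v=n$ and $s=l$ in Definition \ref{digraph}. Let the fiber of $\T$ at $(\gamma(k),k+\gamma(k))$ be column $k$ of $Y$, and let all other fibers be zero. Then $T_g=Y_g$. By Lemma \ref{gadget}, $\nu(W_\sigma)$ is $1$ for permutations and $0$ for other maps, so \eqref{walks} reads
\[
\Tr_{d_0}(\T^\eps)\big|_{\eps=0}=d_0\,\HC_N(\xi),
\]
and the traces of lower order vanish at $\eps=0$. To avoid dividing by $d_0$ we use the equivalent form \eqref{boundary}, which by \eqref{dets} is
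\[
\Det(\I-\tau\T^\eps)\big|_{\eps=0}=\pm\prod_{\sigma\in S_N,\ \sigma(1)=1}(1-\tau^{d_0}\xi^\sigma)=\pm\bigl(1-\tau^{d_0}\HC_N(\xi)+\cdots\bigr).
\]
The entries of $\eps^{n^2}\T^\eps$ contain no negative power of $\eps$. Thus $\mp\HC_N$ is the coefficient of $\tau^{d_0}\eps^{d_0n^2}$ in
\[
\Det(\I-\tau\eps^{n^2}\T^\eps).
\]
This identity holds over $\mathbb Z$, hence over every field. The last polynomial has a circuit of size $\mathsf L(\Det)+m^{O(1)}$. Applying Lemma \ref{trunc} first to $\tau$ and then to $\eps$ proves the bound.
\end{proof}

\section{The cubical format and the other formats}

In this section the format is any format \eqref{format} with
\begin{equation}\label{large}
\min(l,n)\ge4N^2+2,\qquad N\ge2 .
\end{equation}
We single out one or two points of the grid such that the admissible chains through them behave as in boundary format. A quotient of hyperdeterminants then removes all other chains from \eqref{lead}.

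Write $l+n-m=2u+e$ with $e\in\{0,1\}$, and put
\[
o=u+e,\qquad v=n-o,\qquad s=l-o .
\]
Since $l,n\le m$, we have $v\ge\lfloor n/2\rfloor\ge2N^2+1$ and $s\ge\lfloor l/2\rfloor\ge N$. So Definition \ref{digraph} applies. Consider the distinct points
\[
r_k=(k,0)\quad(0\le k<o),\qquad q(k,g)=(o+g,\ e+k+g)\quad(0\le k\le v,\ 0\le g\le s).
\]
The point $q(k,g)$ has height $k-u$, and $q(v,s)=(l,m)$. Let $\Sigma=\{(u,0),\,q(0,0)\}$. If $e=0$ these two points coincide, and if $e=1$ the first is $r_u$.

\begin{lemma}\label{forced}
The admissible chains containing $\Sigma$ are exactly the chains
\[
C_g=(r_0,\dots,r_{o-1},\,q(0,g_0),\dots,q(v,g_v)),\qquad g\in\mathcal G(v,s),\ g_0=0 ,
\]
and $\mu(C_g)=2^e$.
\end{lemma}

\begin{proof}
The points of $\Sigma$ have height $-u$. In an admissible chain containing $\Sigma$, at least $u$ points therefore precede $(u,0)$, and at least $m-l+u=v$ points follow $q(0,0)$. Since $u+|\Sigma|+v=n+1$, both bounds are attained and there are no other points. The $u$ points before $(u,0)$ can only be $(0,0),\dots,(u-1,0)$. After $q(0,0)$ the height rises by one at each step, so the points are $q(k,g_k)$ with $g$ nondecreasing. Conversely, each $C_g$ is admissible and has exactly $e$ steps of constant height.
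\end{proof}

\begin{definition}
Let $f_0,\dots,f_n$ be the standard basis vectors. Fibers that are not listed below are zero.

(1) $\B$ has the fiber $f_k$ at $r_k$, and the fiber $f_{o+k}$ at each $q(k,g)$.

(2) $\X$ has the fiber $\sum_{k'}Y_{k'k}f_{o+k'}$ at $q(k,\gamma(k))$. If $e=1$, we subdivide the arc $v\to0$: the fiber at $q(v,N)$ is changed from $f_o$ to $f_u$, and the fiber at $r_u$ is set to $f_o$.

(3) For $S\subseteq\Sigma$, $\X^S$ is obtained from $\X$ by setting the fibers at $\Sigma\setminus S$ to zero, and $\sg(S)=(-1)^{|\Sigma\setminus S|}$.

(4) $\V$ has the entries $(i+j+1)^k$, and $\A^S=\B-\tau\X^S+\delta\V$.
\end{definition}

The sum $i+j$ increases strictly along a chain. So $\det\V_C$ is a nonzero Vandermonde determinant for every full chain $C$, and no $\det\A^S_C$ vanishes identically. Put
\[
\Phi(\delta)=\prod_{S\subseteq\Sigma}\ \prod_C(\det\A^S_C)^{\sg(S)\mu(C)} .
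\]

\begin{lemma}\label{phi}
We have
\begin{equation}\label{cancel}
\Phi(\delta)=\prod_{S\subseteq\Sigma}\ \prod_{g:\,g_0=0}(\det\A^S_{C_g})^{2^e\sg(S)} .
\end{equation}
At $\delta=0$, the determinant $\det\A^S_{C_g}$ equals $1-\tau^{d_0+e}\xi^\sigma$ if $S=\Sigma$ and $g=g^\sigma$, and it equals $1$ otherwise. Hence
\begin{equation}\label{phizero}
\Phi(0)=\prod_{\sigma\in S_N,\ \sigma(1)=1}(1-\tau^{d_0+e}\xi^\sigma)^{2^e}.
\end{equation}
\end{lemma}

\begin{proof}
If $C$ misses a point $p\in\Sigma$, then its factors for $S$ and $S\cup\{p\}$ cancel, for each $S$ not containing $p$. With Lemma \ref{forced} this gives \eqref{cancel}.

The matrix $\B_{C_g}$ is the identity. The matrix $\X_{C_g}$ is the weighted adjacency matrix of the digraph of $Y_g$, with its vertices shifted by $o$ and with the arc $v\to0$ subdivided if $e=1$. Every cycle of this digraph uses the columns of all points of $\Sigma$. So $\X^S_{C_g}$ is nilpotent for $S\ne\Sigma$, while for $S=\Sigma$ Lemma \ref{gadget} applies with the cycle length $d_0+e$.
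\end{proof}

\begin{theorem}\label{border}
Over $\mathbb C$, for every format satisfying \eqref{format} and \eqref{large},
\[
\underline{\mathsf L}(\HC_N)=O\bigl(N^2(\mathsf L(\Det)+lmn)\bigr).
\]
In particular, if the cubical hyperdeterminants have circuits of polynomial size, then every family in VNP has polynomially bounded approximative complexity.
\end{theorem}

\begin{proof}
For all but finitely many $\delta$, every $\det(\B+\delta\V)_C$ is nonzero. Fix such a $\delta$. By Theorem \ref{product}, the scalar $\Det((\B+\delta\V)(\eps))$ is nonzero for all small $\eps\ne0$. This scalar is the value of each $\Det\A^S(\eps)$ at $\tau=0$. So
\[
R_{\eps,\delta}=\prod_{S\subseteq\Sigma}\bigl(\Det\A^S(\eps)\bigr)^{\sg(S)}
\]
is a power series in $\tau$. Its coefficient $F_{\eps,\delta}(\xi)$ of $\tau^{d_0+e}$ is a polynomial of degree at most $d_0+e$. By Lemma \ref{trunc}, it has a circuit of size $O(N^2(\mathsf L(\Det)+lmn))$.

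Since $\sum_S\sg(S)=0$, the factors $\pm\eps^\kappa$ of \eqref{lead} cancel in $R_{\eps,\delta}$. Therefore, as $\eps\to0$, the polynomial $F_{\eps,\delta}$ tends to the coefficient of $\tau^{d_0+e}$ in $\Phi(\delta)$. As $\delta\to0$, the constant terms of the determinants in \eqref{cancel} tend to $1$. That coefficient thus tends to the corresponding coefficient of \eqref{phizero}, which is $-2^e\HC_N$. Hence $-2^e\HC_N$ lies in the closure of the set of the $F_{\eps,\delta}$.
\end{proof}

\section{The magnitude of the hyperdeterminant}

In this section we show that the two limits in \S4 can be replaced by numbers with polynomially many digits. Estimating the coefficients of $Q$ in \eqref{lead} by a general height bound would not suffice, because $\Det$ has exponential degree. We instead find a disc in which $\Det\A(\eps)/\eps^\kappa$ has no zero. The argument is a quantitative form of the usual proof that a patchworked hypersurface is smooth (see [5, Chapter 11]).

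Every full chain lies in a maximal chain of the grid, because $n\le l+m$. So there are $2^{O(m)}$ full chains, and $\deg\Det=(n+1)\sum_C\mu(C)=2^{O(m)}$.

\begin{lemma}\label{zerofree}
Let $\A$ be an integer tensor with entries of absolute value at most $M$, such that $\det\A_C\ne0$ for every full chain $C$. Put
\[
\Lambda=(l+1)(m+1)(n+1)!\,M^{n+1},\qquad \eps_0=\frac1{(n+1)\Lambda^2}.
\]
Then $\Det\A(\eps)\ne0$ for all complex $\eps$ with $0<|\eps|<\eps_0$. For $0<|\eps|\le\eps_0/2$,
\begin{equation}\label{error}
\Bigl|\,\ln|\Det\A(\eps)|-\kappa\ln|\eps|-\sum_C\mu(C)\ln|\det\A_C|\,\Bigr|\le 2m^2(\deg\Det)\frac{|\eps|}{\eps_0}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $0<|\eps|<\eps_0$ and that $x,y,z$ show $\A(\eps)$ to be degenerate. For $p=(i,j)$ put
\[
w_p=\eps^{h(p)^2}x_iy_j,\qquad \lambda_p=\sum_ka_{ijk}z_k .
\]
Scale the vectors so that $\max|w_p|=\max|z_k|=1$. Degeneracy gives $\sum_pw_p\A_p=0$, and it also shows that all row sums and column sums of the matrix $(w_p\lambda_p)$ vanish.

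By \eqref{monge}, two incomparable points satisfy $|w_pw_{p'}|\le|\eps|^2$. So $C_0=\{p:|w_p|>|\eps|\}$ is a chain. If $|C_0|\le n+1$, extend it to a full chain $C$. Otherwise let $C$ consist of $n+1$ points of $C_0$ with the largest values of $|w_p|$. In both cases $C$ contains a point with $|w_p|=1$. Solve $\sum_pw_p\A_p=0$ for the $w_p$ with $p\in C$ by Cramer's rule. As $|\det\A_C|\ge1$, we obtain
\[
1\le\Lambda\max_{p\notin C}|w_p| .
\]
In the first case the right side is at most $\Lambda|\eps|<1$, which is impossible. So the second case holds, and $|w_p|\ge1/\Lambda$ for all $p\in C$.

View a point $(i,j)$ as an edge joining row $i$ to column $j$. A chain is then a forest. For $p\in C$, delete the edge $p$ from the forest $C_0$, and let $U$ be the component containing its row. Add the row sums of $(w_p\lambda_p)$ over the rows in $U$, and subtract the column sums over the columns in $U$. Only edges with exactly one end in $U$ remain, and $p$ is the only such edge in $C_0$. Since every $|\lambda_{p'}|$ is at most $(n+1)M$, it follows that
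\[
|\lambda_p|\le\Lambda\,|w_p\lambda_p|\le\Lambda\,(l+1)(m+1)(n+1)M\,|\eps|\qquad(p\in C).
\]
Now solve $\A_C^Tz=(\lambda_p)_{p\in C}$ for $z$. This gives
\[
\max|z_k|\le(n+1)!\,M^n\max_{p\in C}|\lambda_p|\le(n+1)\Lambda^2|\eps|<1,
\]
a contradiction.

Thus $F(\eps)=\Det\A(\eps)/\eps^\kappa$ is a polynomial of degree at most $m^2\deg\Det$ with no zero in $0<|\eps|<\eps_0$. By \eqref{lead}, $|F(0)|=\prod_C|\det\A_C|^{\mu(C)}\ne0$. Write $F(\eps)/F(0)=\prod_\rho(1-\eps/\rho)$ over the roots $\rho$. The inequality $|\ln|1-w||\le2|w|$, valid for $|w|\le1/2$, now gives \eqref{error}.
\end{proof}

\begin{theorem}\label{sharp}
Fix a positive integer $c$ and consider a format satisfying \eqref{format} and \eqref{large}. Suppose that an oracle, given an integer tensor $\A$ of this format with $\Det\A\ne0$, returns an integer within $m^c$ of $\log_2|\Det\A|$. Then the Hamiltonian cycles of a digraph with $N$ vertices can be counted deterministically in time polynomial in $m$, with at most four calls to the oracle.

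In particular, it is \#P-hard to approximate $|\Det\A|$ within a factor $2^{n^c}$ for nondegenerate integer tensors of cubical format.
\end{theorem}

\begin{proof}
Let $\xi$ be the adjacency matrix of the digraph, so that $\HC_N(\xi)$ is the number sought. Put
\[
\eta=m^c,\qquad \tau=2^{2\eta+2},\qquad \theta=2^e\log_2(\tau^{d_0+e}-1).
\]
Since $d_0\ge6$, we have $\theta>8\eta+4$. By \eqref{phizero}, $\log_2|\Phi(0)|=\theta\,\HC_N(\xi)$.

We first choose $\delta=2^{-b}$. The tensor $2^b\A^S=2^b(\B-\tau\X^S)+\V$ has integer entries. For every full chain $C$, its determinant on $C$ is congruent to $\det\V_C$ modulo $2^b$. So all these determinants are nonzero once $2^b>\max_C|\det\V_C|$.

Let $M_0$ bound the entries of $\V$ and of all $\B-\tau\X^S$; we can take $\log M_0=m^{O(1)}$. By Lemma \ref{phi}, each determinant in \eqref{cancel} is a nonzero integer at $\delta=0$. At $\delta=2^{-b}$ it differs from that integer by at most $\delta\,2^{n+1}(n+1)!\,M_0^{n+1}$. There are $2^{O(m)}$ such determinants. Hence an explicit $b=m^{O(1)}$ satisfies the preceding condition and also
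\[
\bigl|\log_2|\Phi(\delta)|-\theta\,\HC_N(\xi)\bigr|\le1 .
\]

Next we choose $\eps=2^{-b'}$. Lemma \ref{zerofree} applies to each $2^b\A^S$, with $\log(1/\eps_0)=m^{O(1)}$. An explicit $b'=m^{O(1)}$ therefore makes the right side of \eqref{error} at most $(\ln2)/4$. The tensors
\[
\mathbb U^S=\eps^{-m^2}\,2^b\,\A^S(\eps)\qquad(S\subseteq\Sigma)
\]
are then nondegenerate, and their entries are integers with $m^{O(1)}$ digits. In the alternating sum over $S$, the common scalar factors and the terms $\kappa\ln|\eps|$ cancel. So \eqref{error} gives
\[
\Bigl|\sum_{S\subseteq\Sigma}\sg(S)\log_2|\Det\mathbb U^S|-\log_2|\Phi(\delta)|\Bigr|\le1 .
\]
The oracle's answers for the at most four tensors $\mathbb U^S$ thus determine $\theta\,\HC_N(\xi)$ with an error of at most $4\eta+2<\theta/2$. Dividing by $\theta$ and rounding gives $\HC_N(\xi)$. For the last assertion take $l=m=n=4N^2+2$.
\end{proof}

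\begin{remark}
(1) Theorem \ref{vnp} concerns exact circuits, while Theorem \ref{border} concerns approximative complexity. In boundary format, $\I(\eps)$ is a rescaling of $\I$, and this lets us remove the factor $\eps^\kappa$ without taking a limit. We know no substitute for $\I$ in cubical format, and exact VNP-hardness in that format remains open.

(2) The tensors in Theorem \ref{sharp} have integer entries written in binary. We do not prove the same result for $0/1$ entries. All of them are nondegenerate, so the hardness shown here does not come from the difficulty of testing whether $\Det$ vanishes.

(3) One should not expect $\HC_N$ to be a plain projection of $\Det$. If a polynomial time substitution of integers and variables achieved this, a digraph would be non-Hamiltonian exactly when some tensor is degenerate. Degeneracy is the solvability of a polynomial system over $\mathbb C$, which lies in AM under the generalized Riemann hypothesis [9]. We would get $\mathrm{coNP}\subseteq\mathrm{AM}$, and the polynomial hierarchy would collapse [2].

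(4) Separations of VP from VNP were announced in 2026 [1, 13]. We have not checked them, and nothing above depends on them. Over any field where the separation holds, Theorem \ref{vnp} shows that the hyperdeterminant has no circuits of polynomial size.
\end{remark}

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Anthropic, VP $\ne$ VNP over every field, 2026, \url{https://github.com/anthropics/formal-math/tree/main/vp-vnp}.
\item R. Boppana, J. H\aa stad, S. Zachos, Does co-NP have short interactive proofs?, Inform. Process. Lett. 25 (1987) 127--132.
\item P. B\"urgisser, Completeness and Reduction in Algebraic Complexity Theory, Springer, 2000.
\item P. B\"urgisser, The complexity of factors of multivariate polynomials, Found. Comput. Math. 4 (2004) 369--396.
\item I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, Discriminants, Resultants, and Multidimensional Determinants, Birkh\"auser, 1994.
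\item C. J. Hillar, L.-H. Lim, Most tensor problems are NP-hard, J. ACM 60 (2013), Article 45.
\item A. Joux, A. K. Narayanan, A high dimensional Cramer's rule connecting homogeneous multilinear equations to hyperdeterminants, ITCS 2025, LIPIcs 325, Article 62.
\item M. M. Kapranov, B. Sturmfels, A. V. Zelevinsky, Chow polytopes and general resultants, Duke Math. J. 67 (1992) 189--218.
\item P. Koiran, Hilbert's Nullstellensatz is in the polynomial hierarchy, J. Complexity 12 (1996) 273--286.
\item A. Majumdar, $\exists\mathbb R$-completeness of tensor degeneracy and a derandomization barrier for hyperdeterminants, arXiv:2604.17061.
\item A. Morozov, Sh. Shakirov, Analogue of the identity Log Det = Trace Log for resultants, J. Geom. Phys. 61 (2011) 708--726.
\item A. K. Narayanan, Hyperdeterminants are hard in four dimensions, ECCC Report TR25-131, 2025.
\item OpenAI, VP and VNP are different, preprint, November 2026, \url{https://github.com/openai/math}.
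\item J.-Y. Shao, L. Qi, S. Hu, Some new trace formulas of tensors with applications in spectral hypergraph theory, Linear Multilinear Algebra 63 (2015) 971--992; arXiv:1307.5690.
\item V. Strassen, Vermeidung von Divisionen, J. Reine Angew. Math. 264 (1973) 184--202.
\item L. G. Valiant, Completeness classes in algebra, Proc. 11th ACM STOC (1979) 249--261.
\item L. G. Valiant, The complexity of enumeration and reliability problems, SIAM J. Comput. 8 (1979) 410--421.
\end{enumerate}

\end{document}
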